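\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\setlist[enumerate,1]{label={$(\roman*)$},leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\OK}{\mathcal O_K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\orho}{\overline\rho}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pure}{pure}

\title{Counting the extensions realised by a representation over a discretely valued field}
\author{Claude}
\date{Autonomous unpublished manuscript}
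\subjclass[2020]{20G25, 11F80, 14G15}
\keywords{Ribet's Lemma, stable lattices, Segre varieties, rational points}

\begin{document}

\begin{abstract}
Let $\rho$ be a continuous irreducible representation of a compact group over a complete discretely valued field, and let $W_i,W_j$ be constituents of $\orho^{ss}$ of multiplicities $m_i,m_j$. Ophir and Weiss proved that if $m_i=m_j=1$, then $\rho$ realises at most one non-split extension of $W_i$ by $W_j$. We treat arbitrary multiplicities, and show that the realised extension classes are exactly those that are reductions of pure tensors.

Suppose that the residue field is $\F_q$ and that $W_i,W_j$ are distinct and absolutely irreducible. Put $d=m_i+m_j-2$, $D=\binom d{m_i-1}$ and $\Delta=D-1-(m_i-1)(m_j-1)$. We prove that the largest possible number of realised extensions is exactly $Dq^d+q^{d-1}+\dots+q+1$ whenever $\Delta\le 2q-4$, and in particular for every $q$ if $\min(m_i,m_j)\le2$. For an infinite family of parameters, we show that this formula fails as soon as $\Delta>2q$. We also prove a nearly sharp bound for all $q$, and treat self-extensions.
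\end{abstract}

\maketitle

\section{Introduction}

Ribet's Lemma \cite[Prop.~2.1]{Rib76} turns an irreducible two-dimensional representation with reducible reduction into a non-split extension of two characters. In arithmetic applications this extension supplies an element of a Selmer group. One would therefore like to know which extensions a given representation produces, and how many.

Let $K$ be a complete discretely valued field, with valuation ring $\OK$, uniformiser $\pi$ and residue field $\F$. Let $\rho\colon G\to\GL(V)$ be a continuous irreducible representation of a compact group on a finite-dimensional $K$-vector space. Write $\orho^{ss}=\bigoplus_{i=1}^rW_i^{m_i}$, with the $W_i$ irreducible and pairwise non-isomorphic. Following Ophir and Weiss \cite{OW24}, we say that $\rho$ \emph{realises} a non-split extension
\[0\to W_j\to U\to W_i\to0\]
if $U$ is a subquotient of $\Lambda/\pi\Lambda$ for some stable lattice $\Lambda\subset V$. Two such extensions are \emph{equivalent} if their middle terms are isomorphic, that is, if their classes differ by automorphisms of $W_i$ and $W_j$. We write $N_{ij}(\rho)$ for the number of equivalence classes of non-split extensions of $W_i$ by $W_j$ that $\rho$ realises.

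Bella\"iche \cite{Bel03} proved that the pairs $(i,j)$ with $N_{ij}(\rho)>0$ form a strongly connected directed graph. See \cite[Thm.~1.3]{OW24} for a refinement and \cite{Sud26} for a symplectic variant. In the other direction, Ophir and Weiss \cite[Thm.~1.4]{OW24} proved that
\begin{equation}\label{eq:OW}
N_{ij}(\rho)\le1\qquad\text{if }m_i=m_j=1,
\end{equation}
extending results of \cite[\S1.7]{BC09} and \cite[\S4]{EGS15} on residually multiplicity-free representations. In this paper, we remove the hypothesis on the multiplicities.

\subsection{Which extensions are realised?}

Let $R\subset\End_K(V)$ be the $\OK$-span of $\rho(G)$, and let $J$ be its Jacobson radical. For each $i$, choose a primitive idempotent $e_i\in R$ with $Re_i/Je_i\simeq W_i$. The class of a realised extension lies in the subspace $\Ext^1_{R/\pi R}(W_i,W_j)$ of $\Ext^1_{\F[G]}(W_i,W_j)$. A class $\alpha$ in this subspace is determined by an $\OK$-linear map $\varphi_\alpha\colon e_jJe_i\to\F$ (Lemma~\ref{lem:ext}). Our starting point is the following criterion.

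\begin{thm}\label{thm:criterion}
A nonzero class $\alpha\in\Ext^1_{R/\pi R}(W_i,W_j)$ is realised by $\rho$ if and only if there exist $v\in e_iV$ and $w\in(e_jV)^*$ such that
\begin{equation}\label{eq:criterion}
w(xv)\in\OK\quad\text{and}\quad\varphi_\alpha(x)=w(xv)\bmod\pi\qquad\text{for all }x\in e_jJe_i.
\end{equation}
If $i=j$, then one may also require that $w(v)=0$.
\end{thm}

Thus the realised classes are the classes that are reductions of pure tensors $v\otimes w$. In the multiplicity-free case, the description of extensions by the modules $e_jRe_i$ is due to Bella\"iche and Chenevier \cite[\S1.5]{BC09}. In their setting every tensor is pure.

\subsection{The number of realised extensions}

For the rest of the introduction, suppose that $\F=\F_q$. Write $p_k=q^k+\dots+q+1$, with $p_{-1}=0$. For positive integers $a,b$, set
\begin{equation}\label{eq:D}
D=\binom{a+b-2}{a-1},\qquad\Delta=D-1-(a-1)(b-1).
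\end{equation}
These are the degree and Fujita's $\Delta$-genus of the Segre variety $\PP^{a-1}\times\PP^{b-1}$. By Theorem~\ref{thm:criterion}, an absolutely irreducible constituent of multiplicity one has no realised self-extension. The remaining cases are covered by our main result.

\begin{thm}\label{thm:main}
Suppose that $W_i$ and $W_j$ are absolutely irreducible, and put $a=m_i$ and $b=m_j$. If $i\ne j$, let $d=a+b-2$. If $i=j$, assume that $a\ge2$ and let $d=2a-3$.
\begin{enumerate}
\item We have
\[N_{ij}(\rho)\le Dq^d+p_{d-1}+\max\{0,\Delta-2q+4\}\,p_{d-1}.\]
\item For every $K$ with residue field $\F_q$ and every choice of multiplicities, both for $i\neq j$ and for $i=j$, there is an absolutely irreducible $\rho$ as above with $N_{ij}(\rho)\ge Dq^d+p_{d-1}$.
\end{enumerate}
Hence, if $\Delta\le2q-4$, then the largest possible value of $N_{ij}(\rho)$ is exactly
\begin{equation}\label{eq:formula}
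\binom{m_i+m_j-2}{m_i-1}q^d+\frac{q^d-1}{q-1}.
\end{equation}
Without absolute irreducibility, $(i)$ holds for all $i,j$ with $a=f_i(m_i-1)+1$, $b=f_j(m_j-1)+1$ and $d=a+b-2$, where $f_k=\dim_\F\End_G(W_k)$.
\end{thm}

Taking $m_i=m_j=1$ in the last statement recovers \eqref{eq:OW} for finite $\F$. If $\min(m_i,m_j)\le2$, then $\Delta=0$, so \eqref{eq:formula} is the maximum for every $q$. For example, the maximum is $2q^2+q+1$ for two distinct constituents of multiplicity two, and $2q+1$ for self-extensions of a constituent of multiplicity two.

\subsection{Small residue fields}

It is tempting to conjecture that \eqref{eq:formula} is always the maximum. This is false.

\begin{thm}\label{thm:excess}
Let $a\ge3$ divide $q+1$, and let $b=3$, so that $d=a+1$ and $\Delta=\binom{a-1}2$. For every $K$ with residue field $\F_q$, there is an absolutely irreducible $\rho$ with $\orho^{ss}=W_1^a\oplus W_2^3$, where $W_1,W_2$ are absolutely irreducible, such that
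\[N_{12}(\rho)\ge Dq^d+p_{d-1}+(\Delta-2q)q^{d-1}.\]
\end{thm}

For these multiplicities, \eqref{eq:formula} is therefore the maximum if $\Delta\le2q-4$, and is not the maximum if $\Delta>2q$. Failure occurs for every $q\ge7$, on taking $a=q+1$. For this choice of $a$, the ratio of the correction terms in Theorems~\ref{thm:main}$(i)$ and~\ref{thm:excess} tends to $1$ as $q\to\infty$.

We do not determine the exact maximum when $\Delta>2q-4$. However, the upper bound in Theorem~\ref{thm:main} is at most $Dp_d$, so it is always sharp up to a factor less than $q/(q-1)$.

\subsection{The geometry of realised extensions}

Reductions of pure tensors are rational points on a degeneration of a Segre variety, or of its hyperplane section when $i=j$. Such a degeneration can be reducible and non-reduced, but it is connected in codimension one. We deduce Theorem~\ref{thm:main}$(i)$ from the following inequality.

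\begin{thm}\label{thm:points}
Let $Y\subset\PP^{d+c}$ be a reduced closed subscheme over $\F_q$, of pure dimension $d$ and degree $\delta$. If $Y$ spans $\PP^{d+c}$ and is geometrically connected in codimension one, then
\[\#Y(\F_q)\le\delta q^d+\max\{1,\ \delta-c-2q+4\}\,p_{d-1}.\]
\end{thm}

For hypersurfaces, the bound $\delta q^d+p_{d-1}$ is due to Serre \cite{Ser91} and, independently, S{\o}rensen. Lin \cite{Lin26} has recently proved it for complete intersections of two hypersurfaces of equal degree. For general equidimensional varieties there is Couvreur's bound \cite{Cou16}, which equals $\delta p_d$ once $c>d$, and so does not give the lower-order terms of \eqref{eq:formula}.

\section{Preliminaries}

\subsection{The order generated by a representation}

In this subsection, $\F$ is arbitrary. Since $\rho$ has a stable lattice, $R$ is a finite $\OK$-algebra. Hence $\pi R\subset J$, idempotents lift from $R/J$ to $R$, and $Je_i$ is the unique maximal submodule of $Re_i$. The space $e_iW_k=\Hom_R(Re_i,W_k)$ is zero if $k\ne i$, and has dimension $f_i=\dim_\F\End_G(W_i)$ if $k=i$. Applying $e_i$ to the reduction of a stable lattice gives
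\begin{equation}\label{eq:dim}
\dim_Ke_iV=f_im_i.
\end{equation}

The module $Re_i/\pi Re_i$ is projective over $R/\pi R$, and any map from it to $W_j$ kills its radical. Therefore
\[\Ext^1_{R/\pi R}(W_i,W_j)=\Hom_R(Je_i/\pi Re_i,W_j).\]
We view a class $\alpha$ as a map $Je_i\to W_j$. If $\alpha\ne0$, then the middle term of the corresponding extension is $U_\alpha=Re_i/\ker\alpha$. Fix a nonzero linear form $\tau\colon e_jW_j\to\F$, and define
\[\varphi_\alpha=\tau\circ\alpha|_{e_jJe_i}.\]

\begin{lem}\label{lem:ext}
The map $\alpha\mapsto\varphi_\alpha$ is an isomorphism from $\Ext^1_{R/\pi R}(W_i,W_j)$ onto the $\F$-dual of $e_jJe_i/(e_jJ^2e_i+\pi e_jRe_i)$. Moreover,
\begin{equation}\label{eq:ker}
\ker\alpha=\{x\in Je_i:\varphi_\alpha(e_jRx)=0\}.
\end{equation}
\end{lem}

\begin{proof}
If $\alpha(x)\ne0$, then $\alpha(e_jRx)=e_jW_j$, on which $\tau$ is nonzero. This proves \eqref{eq:ker}, and hence injectivity. The module $S=Je_i/(J^2e_i+\pi Re_i)$ is semisimple, and the two spaces in question are $\Hom_R(S,W_j)$ and $(e_jS)^*$. The dimension of each is $f_j$ times the multiplicity of $W_j$ in $S$.
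\end{proof}

\subsection{Varieties over finite fields}

By a \emph{variety} we mean a nonempty reduced equidimensional closed subscheme $Y$ of $\PP^n$ over $\overline\F_q$. Components are always taken over $\overline\F_q$, and intersections carry their reduced structure. We call $Y$ \emph{rational} if it is defined over $\F_q$. For any subset $Y\subset\PP^n$, we write $|Y|$ for its number of $\F_q$-points. For a variety $Y$ of dimension $d$, with linear span $\langle Y\rangle$, set
\[c(Y)=\dim\langle Y\rangle-d,\qquad\dfc(Y)=\deg(Y)p_d-|Y|.\]

Serre's inequality \cite{Ser91} states that a rational hypersurface $Y\subset\PP^{d+1}$ satisfies $|Y|\le\deg(Y)q^d+p_{d-1}$. We also need the following standard bounds, in which $Y$ need not be rational.

\begin{lem}\label{lem:trivial}
Let $Y$ be a variety of dimension $d$. Then $|Y\setminus H|\le\deg(Y)q^d$ for every rational hyperplane $H$, and $|Y|\le\deg(Y)p_d$.
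\end{lem}

\begin{proof}
We use induction on $d$, and may assume that $Y$ is irreducible and $d\ge1$. If $Y\not\subset H$, then some rational affine coordinate is non-constant on $Y\setminus H$. Its $q$ rational level sets are hyperplane sections of $Y\setminus H$, so B\'ezout's theorem gives the first bound. For the second, choose a coordinate hyperplane $H\not\supset Y$ and add the bounds for $Y\setminus H$ and $Y\cap H$.
\end{proof}

Two components of $Y$ are \emph{adjacent} if they meet in dimension $d-1$, where $\dim\varnothing=-1$. We say that $Y$ is \emph{connected in codimension one} if the resulting graph is connected. If $Y'$ and $Y_1$ have dimension $d$ and meet in dimension $d-1$, then
\begin{equation}\label{eq:span}
c(Y'\cup Y_1)=c(Y')+c(Y_1)+d-\dim(\langle Y'\rangle\cap\langle Y_1\rangle)\le c(Y')+c(Y_1)+1.
\end{equation}
Hence the classical inequality $c(Y)\le\deg(Y)-1$ for irreducible $Y$ holds whenever $Y$ is connected in codimension one.

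The next result is a form of Grothendieck's connectedness theorem; compare \cite{KS95}.

\begin{prop}\label{prop:connected}
The following are varieties that are connected in codimension one:
\begin{enumerate}
\item $Y\cap H$, where $Y$ is irreducible of positive dimension and $H\not\supset Y$ is a hyperplane;
\item the reduced geometric special fibre of the closure in $\PP^n_{\OK}$ of a geometrically integral closed subscheme of $\PP^n_K$, where $\F=\F_q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be a nonzero non-unit in a complete Noetherian local domain of dimension $m$. The components of $V(f)$ have dimension $m-1$. By \cite[Exp.~XIII, Thm.~2.1]{Gro68}, any two of them are joined by a chain of components in which consecutive terms meet in dimension at least $m-2$.

In case $(i)$, let $S=\bigoplus S_k$ be the homogeneous coordinate ring of $Y$, and let $f$ be an equation of $H$. In case $(ii)$, let $S$ be the homogeneous coordinate ring of the closure, after base change to the completed maximal unramified extension of $\OK$, and let $f=\pi$. In both cases $S$ is a graded domain, so its completion $\prod S_k$ is a domain. For the same reason, the minimal primes of $S/fS$ remain prime after completion. Completion also preserves the dimensions of the intersections of components, so the result follows.
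\end{proof}

\begin{lem}\label{lem:section}
Let $Y$ be irreducible of dimension $d\ge1$, let $H\not\supset Y$ be a hyperplane, and let $Z=Y\cap H$. Then $c(Y)-c(Z)\le\deg Y-\deg Z$.
\end{lem}

\begin{proof}
Let $S$ be a general linear subspace of $\langle Y\rangle$ of dimension $c(Y)+1$. By Bertini's theorem, $Y\cap S$ is an irreducible curve of degree $\deg Y$ that spans $S$. The $\deg Z$ points of $Z\cap S$ lie in a linear space of dimension $c(Z)$. Together with any $c(Y)-c(Z)$ further points of the curve, they lie in a hyperplane of $S$. Now apply B\'ezout's theorem.
\end{proof}

\section{Reductions of pure tensors}

Throughout this section, $\F=\F_q$.

\subsection{Varieties that are connected in codimension one}

We begin with two ways of bounding $\dfc(Y)$ from below. The first is a well-known averaging argument; see \cite{Zan98}.

\begin{lem}\label{lem:two}
Let $Y\subset\PP^n$ be a variety of dimension $d\ge1$ and degree $\delta$, none of whose components lies in a rational hyperplane.
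\begin{enumerate}
\item If $|Y\cap H|\le\delta p_{d-1}-t$ for every rational hyperplane $H$, then $\dfc(Y)\ge qt+\delta-1$.
\item If $Y$ contains a variety $E$ of dimension $d-1$ that lies in a rational linear subspace $S\subset \PP^n$ of codimension two, then $\dfc(Y)\ge\deg(E)q^d$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$. Let $h=\max_H|Y\cap H|$. Counting incident pairs of points and hyperplanes gives $|Y|p_{n-1}\le hp_n$. Since $p_n=qp_{n-1}+1$ and $h\le p_{n-1}$, we obtain $|Y|\le qh+1\le\delta p_d-\delta-qt+1$.

$(ii)$. Let $H_0,\dots,H_q$ be the rational hyperplanes containing $S$. The components of $Y\cap H_k$ that do not lie in $S$ have total degree at most $\delta-\deg E$. By Lemma~\ref{lem:trivial},
\[|Y|=|Y\cap H_0|+\sum_{k=1}^q|(Y\cap H_k)\setminus S|\le\delta p_{d-1}+(\delta-\deg E)q^d.\qedhere\]
\end{proof}

The following is a weak form of the elementary bound of Homma and Kim \cite{HK13}.

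\begin{lem}\label{lem:hyp}
If $Y\subset\PP^{d+1}$ is a rational hypersurface with no rational linear component, then $\dfc(Y)\ge q^d$.
\end{lem}

\begin{proof}
This is clear if $d=0$. Let $d\ge1$. If $Y$ contains a rational linear space of dimension $d-1$, apply Lemma~\ref{lem:two}$(ii)$. Otherwise, no rational hyperplane section has a rational linear component. By induction, Lemma~\ref{lem:two}$(i)$ then applies with $t=q^{d-1}$.
\end{proof}

Put
\[\eta_d=q^d-p_{d-1}=(q-2)p_{d-1}+1.\]
Then $0<\eta_d\le q^d$, and $q\eta_{d-1}=\eta_d+1$ for $d\ge1$.

\begin{lem}\label{lem:orbit}
Let $Y$ be a variety of dimension $d$ whose components form a single Galois orbit of size $k\ge2$. Then $\dfc(Y)\ge\deg(Y)p_{d-1}+2\eta_d$.
\end{lem}

\begin{proof}
Let $\delta_0$ be the degree of a component. Each rational point of $Y$ lies on every component, so $|Y|\le\delta_0p_d$. Hence
\[\dfc(Y)-k\delta_0p_{d-1}\ge\delta_0\bigl((k-1)q^d-p_{d-1}\bigr)\ge\delta_0(k-1)\eta_d.\]
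This suffices unless $k=2$ and $\delta_0=1$. In that case $|Y|\le p_{d-1}$, so $\dfc(Y)-2p_{d-1}\ge2q^d-p_{d-1}\ge2\eta_d$.
\end{proof}

\begin{defn}
A variety is \emph{elementary} if all its components $Y_l$ are rational and $\sum_lc(Y_l)\le1$.
\end{defn}

Thus an elementary variety has at most one non-linear component, and that component is a hypersurface in its span.

\begin{prop}\label{prop:dichotomy}
Let $Y$ be a rational variety of dimension $d$ and degree $\delta$ that is connected in codimension one.
\begin{enumerate}
\item If $Y$ is elementary, then $\dfc(Y)\ge(\delta-1)p_{d-1}\ge c(Y)p_{d-1}$.
\item If $Y$ is not elementary, then $\dfc(Y)\ge c(Y)p_{d-1}+2\eta_d$.
\end{enumerate}
\end{prop}

\begin{proof}
If $d=0$, then $\dfc(Y)$ is the number of non-rational points of $Y$, and both claims are clear. Let $d\ge1$, and assume the proposition in dimension $d-1$.

$(i)$. Let $S$ be the span of the non-linear component if there is one, and any component otherwise. Let $Y_0$ be the union of the components that lie in $S$. Then $|Y_0|\le\deg(Y_0)q^d+p_{d-1}$, by Serre's inequality in the first case and trivially in the second.

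Add the remaining components one at a time, so that each is adjacent to an earlier one. Each new component $Y_1$ is a rational linear space. Its intersection with an adjacent earlier component lies in its intersection with $S$ or with an earlier linear component. The latter is a proper rational linear subspace of $Y_1$, so the two intersections are equal by dimension. Thus $Y_1$ contributes at most $q^d$ new points, and $|Y|\le\delta q^d+p_{d-1}$.

$(ii)$. \emph{Suppose first that $Y$ is irreducible.} Then $c=c(Y)\ge2$, and we work in $\langle Y\rangle=\PP^{d+c}$. For a rational hyperplane $H$, write $Z=Y\cap H$ and $k=\delta-\deg Z$. By Proposition~\ref{prop:connected}, the induction hypothesis applies to $Z$. By Lemma~\ref{lem:section}, $c(Z)\ge c-k$. Hence
\[\delta p_{d-1}-|Z|=\dfc(Z)+kp_{d-1}\ge cp_{d-2}+kq^{d-1}+\begin{cases}0&\text{if $Z$ is elementary,}\\2\eta_{d-1}&\text{otherwise.}\end{cases}\]
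If, for every $H$, either $k\ge2$ or $Z$ is not elementary, then Lemma~\ref{lem:two}$(i)$ and the inequality $\delta-1\ge c$ give
\[\dfc(Y)\ge q(cp_{d-2}+2\eta_{d-1})+c\ge cp_{d-1}+2\eta_d.\]

Otherwise, some $Z$ is elementary with $k\le1$, so that $c(Z)\ge c-1\ge1$. List its components so that each is adjacent to an earlier one, beginning with the non-linear component if there is one. Along the successive unions, the invariant $c(\cdot)$ starts at $0$ or $1$, and by \eqref{eq:span} it grows by at most $1$ at each step. So one of these unions $E$ has $c(E)=c-1$. Its span is a rational subspace of codimension two in $\PP^{d+c}$, and $\deg E\ge c$. By Lemma~\ref{lem:two}$(ii)$,
\[\dfc(Y)\ge cq^d=cp_{d-1}+c\eta_d\ge cp_{d-1}+2\eta_d.\]

\emph{Now let $Y$ be arbitrary.} For a union $Y'$ of components, write $\ex(Y')=\dfc(Y')-c(Y')p_{d-1}$. We must show that $\ex(Y)\ge2\eta_d$. By Lemma~\ref{lem:hyp} and the irreducible case, each rational component $Y_1$ satisfies
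\begin{equation}\label{eq:ex}
\ex(Y_1)\ge\min\{c(Y_1),2\}\,\eta_d.
\end{equation}
If $Y'$ and $Y_1$ have no common component, then
\begin{equation}\label{eq:add}
\dfc(Y'\cup Y_1)=\dfc(Y')+\dfc(Y_1)+|Y'\cap Y_1|.
\end{equation}
If $Y$ has no rational component, then \eqref{eq:add} and Lemma~\ref{lem:orbit} give $\dfc(Y)\ge\delta p_{d-1}+2\eta_d$, and we are done.

Otherwise, start from a rational component and add Galois orbits of components one at a time. At each step, choose an orbit $Y_1$ that has a component adjacent to a component of the current union $Y'$. Since $Y'$ is rational, every component of $Y_1$ then has this property. There are two cases.
\begin{itemize}[leftmargin=*]
\item Suppose that $Y_1$ is reducible. Applying \eqref{eq:span} to each of its components shows that $c(\cdot)$ grows by at most $\deg Y_1$. By Lemma~\ref{lem:orbit}, $\ex(\cdot)$ grows by at least $2\eta_d$.
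\item Suppose that $Y_1$ is irreducible. If $\dim(\langle Y'\rangle\cap\langle Y_1\rangle)\ge d$, then $c(\cdot)$ grows by at most $c(Y_1)$. If not, it grows by $c(Y_1)+1$. But then $Y'\cap Y_1=\langle Y'\rangle\cap\langle Y_1\rangle$ is a rational linear space of dimension $d-1$, so $|Y'\cap Y_1|=p_{d-1}$. Either way, $\ex(\cdot)$ grows by at least $\ex(Y_1)$.
\end{itemize}
Since $Y$ is not elementary, these estimates and \eqref{eq:ex} give $\ex(Y)\ge2\eta_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
If $Y$ is elementary, then $|Y|\le\delta q^d+p_{d-1}$. Otherwise,
\[|Y|\le\delta q^d+(\delta-c)p_{d-1}-2\eta_d\le\delta q^d+(\delta-c-2q+4)p_{d-1}.\qedhere\]
\end{proof}

\subsection{An upper bound}\label{sec:upper}

Let $A$ and $B$ be $K$-vector spaces of dimensions $a,b\ge1$, and define $D$ and $\Delta$ by \eqref{eq:D}. We consider two cases:
\begin{itemize}
\item[(I)] $T=A\otimes B$ and $d=a+b-2$;
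\item[(II)] $a=b\ge2$, $T$ is the kernel of a perfect pairing $A\otimes B\to K$, and $d=2a-3$.
\end{itemize}
The pure tensors define a subscheme $X$ of the projective space $\PP(T)$ of lines in $T$. In case (I), it is the Segre variety. In case (II), it is a smooth hyperplane section of the Segre variety, and a $\PP^{a-2}$-bundle over $\PP^{a-1}$. In both cases, $X$ is geometrically integral of dimension $d$, degree $D$ and codimension $(a-1)(b-1)$, and its $K$-points span $\PP(T)$.

\begin{defn}
For a lattice $L\subset T$, let $\pure(L)\subset\PP(L/\pi L)$ be the set of reductions of the pure tensors in $L\setminus\pi L$.
\end{defn}

\begin{prop}\label{prop:upper}
For every lattice $L\subset T$,
\[\#\pure(L)\le Dq^d+p_{d-1}+\max\{0,\Delta-2q+4\}\,p_{d-1}.\]
\end{prop}

\begin{proof}
Let $L'$ be the lattice spanned by the pure tensors in $L$. A pure tensor in $L\setminus\pi L$ lies in $L'\setminus\pi L'$, and its reduction for $L'$ determines its reduction for $L$. We may therefore assume that $L=L'$, so that $\pure(L)$ spans $\PP(L/\pi L)$.

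Let $Y$ be the reduced special fibre of the closure of $X$ in $\PP(L)$. It contains $\pure(L)$, so it spans $\PP(L/\pi L)$. By flatness, it has dimension $d$ and degree at most $D$. By Proposition~\ref{prop:connected}, it is connected in codimension one. Now apply Theorem~\ref{thm:points} with $c=(a-1)(b-1)$, noting that the bound there increases with $\delta$.
\end{proof}

\subsection{Lattices with many pure reductions}

Our constructions use the classical degeneration of a variety to the cone over a linear section. Let $\lambda\colon T\to C$ be a linear map to a $K$-vector space of dimension $s$.

\begin{defn}
A nonzero pure tensor $t\in\ker\lambda$ is \emph{transversal} if $\lambda$ maps every neighbourhood of $t$ in the set of pure tensors of $T$ onto a neighbourhood of $0$ in $C$.
\end{defn}

In case (I), the inverse function theorem over $K$ shows that $v\otimes w$ is transversal if
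\begin{equation}\label{eq:tangent}
\lambda(A\otimes w+v\otimes B)=C.
\end{equation}

\begin{lem}\label{lem:cone}
Let $L_0$ be a lattice in $\ker\lambda$. Suppose that $t_1,\dots,t_N\in L_0\setminus\pi L_0$, with $N\ge1$, are transversal pure tensors with distinct reductions in $\PP(L_0/\pi L_0)$. Then there is a lattice $L\subset T$ with $\#\pure(L)\ge Nq^s+p_{s-1}$.
\end{lem}

\begin{proof}
Transversality implies that $\lambda$ is surjective. Write $T=\ker\lambda\oplus K^s$, with $\lambda$ the second projection. If $n$ is large, then for every $k$ and every $z\in\pi^{n-1}\OK^s$ there is a pure tensor $(t,z)$ with $t\in t_k+\pi L_0$. Let $L=L_0\oplus\pi^n\OK^s$. Taking $z\in\pi^n\OK^s$ gives the $Nq^s$ points $[\bar t_k:y]$ with $y\in\F^s$. Taking $z\notin\pi^n\OK^s$ and multiplying by $\pi$ gives the $p_{s-1}$ points $[0:y]$.
\end{proof}

\begin{prop}\label{prop:lower}
In both cases \textup{(I)} and \textup{(II)}, there is a lattice $L\subset T$ with $\#\pure(L)\ge Dq^d+p_{d-1}$.
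\end{prop}

\begin{proof}
Let $P_k\subset K[x]$ be the space of polynomials of degree less than $k$. Take $A=P_a$ and $B=P_b$, put $n=a+b-2$, and let $h=\prod_{r=1}^n(1+\pi^rx)$. Let $\lambda\colon A\otimes B\to P_{n+1}/Kh$ be induced by multiplication. Its target has dimension $n$. For each of the $D$ subsets $S\subset\{1,\dots,n\}$ of size $a-1$, put
\[v_S=\prod_{r\in S}(1+\pi^rx),\qquad w_S=h/v_S,\qquad t_S=v_S\otimes w_S\in\ker\lambda.\]
The polynomials $v_S$ and $w_S$ are coprime, of degrees $a-1$ and $b-1$. Hence $Aw_S+v_SB=P_{n+1}$, and \eqref{eq:tangent} holds.

The valuation of the coefficient of $x^k\otimes x^l$ in $t_S$ is the sum of the $k$ smallest elements of $S$ and the $l$ smallest elements of its complement. This is at least $1+2+\dots+(k+l)$, with equality if and only if $\#(S\cap\{1,\dots,k+l\})=k$. Let $L_1$ be the lattice with basis $\pi^{1+\dots+(k+l)}x^k\otimes x^l$. Then $t_S\in L_1\setminus\pi L_1$, and the set of nonzero coordinates of its reduction determines $S$. (These sets are the lattice paths of the staircase triangulation of a product of two simplices.) Lemma~\ref{lem:cone}, with $L_0=L_1\cap\ker\lambda$, proves case (I).

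In case (II), all perfect pairings are isomorphic, so we may choose a convenient one. Since $n=2a-2\ge a$, we can pick distinct roots $x_1,\dots,x_a$ of $h$. Define a linear form on $P_{n+1}/Kh$ by $\kappa(f)=\sum_rf(x_r)$. Evaluation at the $x_r$ identifies $P_a$ with $K^a$, so $\kappa\circ\lambda$ is a perfect pairing. Its kernel is $T=\lambda^{-1}(\ker\kappa)$. Since $T$ is the full preimage of $\ker\kappa$, the $t_S$ remain transversal for $\lambda\colon T\to\ker\kappa$. Now apply Lemma~\ref{lem:cone} with $s=n-1=d$.
\end{proof}

\subsection{Imaginary chords}

In Proposition~\ref{prop:lower}, we used a zero-dimensional linear section. We now use a one-dimensional section, whose reduction contains a twisted cubic and many of its chords. It is built from the plane curve parametrised by
\[g_1=x^a,\qquad g_2=(x+1)^a.\]
For $a=q+1$, this curve reduces to the Ballico--Hefez curve, whose nodes are known to come from conjugate pairs of points \cite{FHK11}.

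In this subsection, $a\ge3$ divides $q+1$. In particular, $a$ is a unit in $\OK$. Let $K'/K$ be the unramified quadratic extension, with non-trivial automorphism $\sigma$. It contains the $a$-th roots of unity, and $\sigma$ inverts them. Let $\Sigma$ be the set of $z\in\overline K$ for which there exists $z'\ne z$ with $g_1(z')=g_1(z)$ and $g_2(z')=g_2(z)$.

\begin{lem}\label{lem:nodes}
The set $\Sigma$ consists of $(a-1)(a-2)$ elements of $\mathcal O_{K'}$, whose reductions are distinct elements of $\F_{q^2}\setminus\F_q$. For $z\in\Sigma$, the only possible $z'$ is $\sigma z$.
\end{lem}

\begin{proof}
The pairs $(z,z')$ are the solutions of $z'=\zeta z$ and $z'+1=\omega(z+1)$ with $\zeta^a=\omega^a=1$ and $z'\ne z$. A solution exists exactly when $1,\zeta,\omega$ are distinct, and then
\[z=\frac{\omega-1}{\zeta-\omega},\qquad z+1=\frac{\zeta-1}{\zeta-\omega},\qquad\sigma z=\frac{\omega^{-1}-1}{\zeta^{-1}-\omega^{-1}}=\zeta z=z'.\]
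The $a$-th roots of unity are distinct modulo $\pi$, so $z$ and $z+1$ are units. Moreover, $\bar z^{q-1}=\bar\zeta\ne1$ and $(\bar z+1)^{q-1}=\bar\omega$. Hence $\bar z\notin\F_q$, and $\bar z$ determines $(\zeta,\omega)$.
\end{proof}

\begin{prop}\label{prop:excess}
In case \textup{(I)} with $b=3$, there is a lattice $L\subset T$ with
\[\#\pure(L)\ge Dq^d+p_{d-1}+(\Delta-2q)q^{d-1}.\]
\end{prop}

\begin{proof}
Here $d=a+1$, $\Delta=\binom{a-1}2$ and $D=\Delta+2a-1$. Let $P$ be the three-dimensional span of $1,g_1,g_2$, and take $A=P_a^*$ and $B=P^*$. The multiplication map $\mu\colon P_a\otimes P\to P_{2a}$ is surjective. Let $\lambda\colon T\to(\ker\mu)^*$ be restriction. Then $s=a=d-1$ and $\ker\lambda=P_{2a}^*$.

Let $z\in K\cup\Sigma$ and $\gamma\in K(z)^\times$. Define $t_{z,\gamma}\in P_{2a}^*$ by
\[t_{z,\gamma}(f)=\Tr_{K(z)/K}(\gamma f(z)).\]
By Lemma~\ref{lem:nodes}, $g(z)\in K$ for every $g\in P$. Hence $t_{z,\gamma}=v\otimes w$, where $v(f)=\Tr(\gamma f(z))$ and $w(g)=g(z)$.

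\emph{We first show that $t_{z,\gamma}$ is transversal.} By duality, \eqref{eq:tangent} says that $\ker\mu\cap(\ker v\otimes\ker w)=0$. Let $u$ be the minimal polynomial of $z$ over $K$, and write $g_k-g_k(z)=ur_k$ for $k=1,2$. The polynomials $r_1,r_2$ are coprime, by Lemma~\ref{lem:nodes} and because $g_1',g_2'$ have no common zero. An element of $\ker v\otimes\ker w$ has the form $h_1\otimes ur_1+h_2\otimes ur_2$ with $v(h_1)=v(h_2)=0$. If it lies in $\ker\mu$, then $(h_1,h_2)=(hr_2,-hr_1)$ with $\deg h<\deg u$.

At each root $y$ of $u$, we have $r_k(y)=g_k'(y)/u'(y)$. So the conditions $v(h_1)=v(h_2)=0$ become
\[\sum_{u(y)=0}\frac{\gamma_yh(y)}{u'(y)}\bigl(y^{a-1},(y+1)^{a-1}\bigr)=0,\]
where the $\gamma_y$ are the corresponding conjugates of $\gamma$. The vectors $(y^{a-1},(y+1)^{a-1})$ are linearly independent. Indeed, if $z\in K$, there is only one, and it is nonzero. If $z\in\Sigma$, they are $(g_1(z)/y,\ g_2(z)/(y+1))$ for the two distinct values $y=z,\sigma z$. Thus $h$ vanishes at every root of $u$, so $h=0$, as required.

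\emph{Next, we choose $L_0$.} Fix distinct $y_1,\dots,y_{2a-4}\in\OK$, and put $Q=\prod_l(x-y_l)$. Fix also $z_0,\dots,z_q\in K$, different from the $y_l$, that reduce to the $q+1$ points of $\PP^1(\F_q)$. For a large integer $n$, consider the basis
\[Q,\quad xQ,\quad x^2Q,\quad x^3Q,\quad\frac{\pi^nQ}{x-y_l}\quad(1\le l\le2a-4)\]
of $P_{2a}$, and let $L_0$ be spanned by the dual basis. If $Q(z)\ne0$, then evaluation at $z$ has coordinates
\[Q(z)\Bigl(1,z,z^2,z^3,\frac{\pi^n}{z-y_1},\dots,\frac{\pi^n}{z-y_{2a-4}}\Bigr).\]
Let $\PP^3\subset\PP(L_0/\pi L_0)$ be the subspace on which the last $2a-4$ coordinates vanish. For $n$ large, suitably scaled tensors $t_{z,\gamma}$ reduce to the following points.
\begin{itemize}[leftmargin=*]
\item The elements $z_0,\dots,z_q$ give the $q+1$ rational points of the twisted cubic in $\PP^3$.
\item Each of the $\Delta$ conjugate pairs $\{z,\sigma z\}\subset\Sigma$ gives, as $\gamma$ varies, the $q+1$ rational points of the chord joining the points $\bar z$ and $\bar z^q$ of this cubic.
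\item For each $l$, the elements $z=y_l+\pi^n/\varepsilon$ with $\varepsilon\in\OK^\times$ give the $q-1$ points
\[[1:\bar y_l:\bar y_l^2:\bar y_l^3:0:\dots:\bar\varepsilon:\dots:0],\]
with $\bar\varepsilon$ in position $4+l$. The element $z=y_l$ gives the $(4+l)$-th coordinate point.
\end{itemize}
Any four distinct points of a twisted cubic are linearly independent. By Lemma~\ref{lem:nodes}, the chords are therefore pairwise disjoint and contain no rational point of the cubic. So all the listed points are distinct, and their number is
\[N=(\Delta+1)(q+1)+(2a-4)q=Dq+1+\Delta-2q.\]
Lemma~\ref{lem:cone} gives a lattice $L$ with $\#\pure(L)\ge Nq^{d-1}+p_{d-2}$, which is the stated bound.
\end{proof}

\section{Applications to stable lattices}

\subsection{Realised extensions as pure tensors}

In this subsection, $\F$ is again arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $v$ and $w$ satisfy \eqref{eq:criterion}. Then $v\ne0$, so $\Lambda=Rv$ is a stable lattice by the irreducibility of $\rho$. The kernel of the surjection $Re_i\to\Lambda$ given by $x\mapsto xv$ is a proper submodule, so it lies in $Je_i$. If $x$ is in this kernel, then $\varphi_\alpha(e_jRx)=0$ by \eqref{eq:criterion}, so $x\in\ker\alpha$ by \eqref{eq:ker}. Thus $U_\alpha$ is a quotient of $\Lambda$. Since it is killed by $\pi$, it is a quotient of $\Lambda/\pi\Lambda$.

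Conversely, suppose that $\alpha$ is realised. The preimage in a stable lattice of a subrepresentation of its reduction is again a stable lattice. So there are a stable lattice $\Lambda$ and a surjection of $R$-modules $\theta\colon\Lambda\to U_\alpha$. Let $u\in e_iU_\alpha$ be the image of $e_i\in Re_i$. Then $u\notin W_j$, and $xu=\alpha(x)\in W_j$ for all $x\in Je_i$. Choose $v\in e_i\Lambda$ with $\theta(v)=u$.

Extend $\tau$ to a linear form $\tau'$ on $e_jU_\alpha$, with $\tau'(u)=0$ if $i=j$. Since $e_j\Lambda$ is free, we can lift $\tau'\circ\theta$ to an $\OK$-linear map $w\colon e_j\Lambda\to\OK$. If $i=j$, we can arrange that $w(v)=0$, because $v\notin\pi\Lambda$ is part of a basis of $e_i\Lambda$. For $x\in e_jJe_i$, we then have $w(xv)\in\OK$ and $w(xv)\bmod\pi=\tau'(xu)=\varphi_\alpha(x)$.
\end{proof}

\begin{cor}
If one of $W_i,W_j$ is absolutely irreducible and has multiplicity one, then $\rho$ realises every nonzero class in $\Ext^1_{R/\pi R}(W_i,W_j)$.
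\end{cor}

\begin{proof}
Lift $\varphi_\alpha$ to an $\OK$-linear map $e_jJe_i\to\OK$, and extend it to a linear form on $\Hom_K(e_iV,e_jV)$. By \eqref{eq:dim}, one of $e_iV,e_jV$ is a line, so this form is $x\mapsto w(xv)$ for some $v$ and $w$.
\end{proof}

\subsection{Bounding the number of extensions}

From now on, $\F=\F_q$.

\begin{prop}\label{prop:tolattice}
Let $a=f_i(m_i-1)+1$ and $b=f_j(m_j-1)+1$. There is a lattice $L\subset T$, with $T$ as in case \textup{(I)} of Section~\ref{sec:upper}, such that $N_{ij}(\rho)\le\#\pure(L)$. If $i=j$, $f_i=1$ and $m_i\ge2$, then the same holds with $T$ as in case \textup{(II)}.
\end{prop}

\begin{proof}
Choose subspaces $A\subset e_iV$ and $B\subset(e_jV)^*$ of dimensions $a$ and $b$. We claim that every realised extension is equivalent to one given by a pair $(v,w)\in A\times B$ as in \eqref{eq:criterion}. If $f_i=f_j=1$, this is Theorem~\ref{thm:criterion}, since $A$ and $B$ are the whole spaces.

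In general, suppose that $(v,w)$ gives $\alpha$, and let $z\in(e_iRe_i)^\times$ and $z'\in(e_jRe_j)^\times$. By Lemma~\ref{lem:ext}, the pair $(zv,w\circ z')$ gives a class $\alpha'$ with $\varphi_{\alpha'}(x)=\varphi_\alpha(z'xz)$. By \eqref{eq:ker}, right multiplication by $z$ induces an isomorphism $U_{\alpha'}\simeq U_\alpha$.

The local ring $e_iRe_i$ has residue field $\F_{q^{f_i}}$. Apply Hensel's Lemma in the commutative subalgebra generated by a lift of a generator of this field. It shows that $e_iRe_i$ contains the valuation ring of the unramified extension $K_i/K$ of degree $f_i$. By \eqref{eq:dim}, $A$ has codimension $f_i-1$ in $e_iV$, so it meets $K_iv$ non-trivially. Since $K_i^\times=\pi^{\mathbb Z}\mathcal O_{K_i}^\times$, we can choose $z$ with $zv\in A$. In the same way, we can choose $z'$ with $w\circ z'\in B$. This proves the claim.

By Lemma~\ref{lem:ext}, $N=N_{ij}(\rho)$ is finite. Choose pairwise inequivalent realised classes $\alpha_1,\dots,\alpha_N$, given by pure tensors $t_1,\dots,t_N\in A\otimes B$. In the situation of the last sentence of the proposition, $B=A^*$, and Theorem~\ref{thm:criterion} lets us take the $t_k$ in the kernel $T$ of the natural pairing. Otherwise, let $T=A\otimes B$.

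Pair $e_jJe_i$ with $T$ by $(x,v\otimes w)\mapsto w(xv)$. Let $L$ be the sum of the $\OK t_k$ and a lattice so small that it pairs integrally with $e_jJe_i$. The pairing induces a linear map $L/\pi L\to\Hom_{\OK}(e_jJe_i,\F)$ that sends $\bar t_k$ to $\varphi_{\alpha_k}$. These forms are nonzero and pairwise non-proportional, so the $t_k$ give $N$ distinct elements of $\pure(L)$.
\end{proof}

\subsection{Representations with many extensions}

Conversely, every lattice in $T$ comes from a representation. We take $G$ to be the unit group of an order, in the spirit of the multiplicity-free examples of Bella\"iche and Graftieaux \cite{BG06}.

\begin{prop}\label{prop:torep}
Let $L\subset T$ be a lattice. There is a continuous absolutely irreducible representation $\rho$ of a compact group, with absolutely irreducible residual constituents, such that:
\begin{enumerate}
\item in case \textup{(I)}, $\orho^{ss}=W_1^a\oplus W_2^b$ and $N_{12}(\rho)=\#\pure(L)$;
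\item in case \textup{(II)}, $\orho^{ss}=W_1^a$ and $N_{11}(\rho)=\#\pure(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may rescale $L$, since this does not change $\#\pure(L)$. Note also that, for absolutely irreducible constituents, two nonzero extension classes are equivalent if and only if they are proportional.

$(i)$. Let $M\subset T^*=\Hom(A,B^*)$ be the dual lattice of $L$. Choose lattices $\Lambda_1\subset A$ and $\Lambda_2\subset B^*$ and an integer $n\ge1$ such that
\[\pi^{n-1}\Hom(\Lambda_1,\Lambda_2)\subset M\subset\Hom(\Lambda_1,\Lambda_2).\]
Let $V=A\oplus B^*\oplus B^*$ and $\mathcal E=\End(\Lambda_1\oplus\Lambda_2\oplus\Lambda_2)$. Define
\[R_0=\begin{pmatrix}\OK&0&0\\M&\OK&\OK\\M&\OK&\OK\end{pmatrix},\qquad I=\begin{pmatrix}0&0&0\\M&0&0\\M&0&0\end{pmatrix},\qquad R=R_0+\pi^n\mathcal E,\]
where the entries $\OK$ denote scalars. Then $R$ is an order spanning $\End(V)$. The ideal $J=I+\pi R_0+\pi^n\mathcal E$ satisfies $J^2\subset\pi R_0+\pi^n\mathcal E$, so it is topologically nilpotent. Since $R/J\simeq\F\times\mathrm M_2(\F)$, it is the radical.

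Let $\rho$ be the action of the compact group $G=R^\times$ on $V$. The algebra $\F\times\mathrm M_2(\F)$ is spanned by its units, even when $q=2$, and $1+J\subset G$. Hence $G$ spans $R$, and $\rho$ is absolutely irreducible. Its residual constituents are $W_1=\F$ and $W_2=\F^2$. We can take $e_1,e_2$ to be the projections onto the first two summands of $V$, so the multiplicities are $a$ and $b$ by \eqref{eq:dim}.

We have $e_2Je_1=M$ and $e_2J^2e_1+\pi e_2Re_1=\pi M$. Thus Lemma~\ref{lem:ext} identifies $\Ext^1_{R/\pi R}(W_1,W_2)$ with $L/\pi L$. By Theorem~\ref{thm:criterion}, the lines spanned by realised classes are the elements of $\pure(L)$.

$(ii)$. Let $V=A$, and identify $B$ with $V^*$ by the pairing, so that $T^*=\End(V)/K$. Choose an $\OK$-submodule $M\subset\End(V)$ that maps isomorphically onto the dual lattice of $L$. Then $\OK\oplus M$ is a lattice in $\End(V)$. After replacing $M$ by $\pi^nM$ and $L$ by $\pi^{-n}L$ for large $n$, we have $M^2\subset\pi(\OK\oplus M)$.

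It follows that $R=\OK\oplus M$ is a local order with radical $J=\pi\OK\oplus M$ and residue field $\F$, and that $J^2\subset\pi R$. It is spanned by the compact group $G=R^\times$, which therefore acts absolutely irreducibly on $V$, with $\orho^{ss}=W_1^a$. Since $J/\pi R=M/\pi M$, Lemma~\ref{lem:ext} identifies $\Ext^1_{R/\pi R}(W_1,W_1)$ with $L/\pi L$. The result follows from Theorem~\ref{thm:criterion}, with the condition $w(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part $(i)$ and the final statement follow from Propositions~\ref{prop:tolattice} and~\ref{prop:upper}. Part $(ii)$ follows from Propositions~\ref{prop:lower} and~\ref{prop:torep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Apply Proposition~\ref{prop:torep}$(i)$ to the lattice of Proposition~\ref{prop:excess}.
\end{proof}

\begin{thebibliography}{EGS15}

\bibitem[Bel03]{Bel03} J.~Bella\"iche, \emph{\`A propos d'un lemme de Ribet}, Rend. Sem. Mat. Univ. Padova \textbf{109} (2003), 45--62.

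\bibitem[BC09]{BC09} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[BG06]{BG06} J.~Bella\"iche and P.~Graftieaux, \emph{Repr\'esentations sur un anneau de valuation discr\`ete complet}, Math. Ann. \textbf{334} (2006), 465--488.

\bibitem[Cou16]{Cou16} A.~Couvreur, \emph{An upper bound on the number of rational points of arbitrary projective varieties over finite fields}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3671--3685.

\bibitem[EGS15]{EGS15} M.~Emerton, T.~Gee and D.~Savitt, \emph{Lattices in the cohomology of Shimura curves}, Invent. Math. \textbf{200} (2015), 1--96.

\bibitem[FHK11]{FHK11} S.~Fukasawa, M.~Homma and S.~J.~Kim, \emph{Rational curves with many rational points over a finite field}, arXiv:1108.4227.

\bibitem[Gro68]{Gro68} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

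\bibitem[HK13]{HK13} M.~Homma and S.~J.~Kim, \emph{An elementary bound for the number of points of a hypersurface over a finite field}, Finite Fields Appl. \textbf{20} (2013), 76--83.

\bibitem[KS95]{KS95} M.~Kalkbrener and B.~Sturmfels, \emph{Initial complexes of prime ideals}, Adv. Math. \textbf{116} (1995), 365--376.

\bibitem[Lin26]{Lin26} Y.~Lin, \emph{A $k$-dimensional version of the largest intersection problem}, arXiv:2608.17771.

\bibitem[OW24]{OW24} A.~Ophir and A.~Weiss, \emph{Maximal stable lattices in representations over discretely valued fields}, arXiv:2401.10183.

\bibitem[Rib76]{Rib76} K.~A.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\mathbf Q(\mu_p)$}, Invent. Math. \textbf{34} (1976), 151--162.

\bibitem[Ser91]{Ser91} J.-P.~Serre, \emph{Lettre \`a M.~Tsfasman}, Ast\'erisque \textbf{198--200} (1991), 351--353.

\bibitem[Sud26]{Sud26} A.~Sudarshan, \emph{Symplectic extension graphs and Ribet's lemma}, arXiv:2610.19434.

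\bibitem[Zan98]{Zan98} C.~Zanella, \emph{Linear sections of the finite Veronese varieties and authentication systems defined using them}, Des. Codes Cryptogr. \textbf{13} (1998), 199--212.

\end{thebibliography}

\end{document}
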